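\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dto}{\xrightarrow{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title{Limit Laws for Empirical Optimal Solutions\\ when All Data of a Linear Program Are Estimated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
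We study a linear program whose constraint matrix, right-hand side and cost vector are all estimated, for instance by sample means with arbitrary covariance. With no assumption on the program, the empirical optimal solution returned by a piecewise rational solver has a stochastic expansion to every order. In particular, it obeys a limit law at the rate of the data if and only if it is consistent. We also prove limit laws for the whole optimality set. For stable programs with nondegenerate errors in the right-hand side and the cost, the limit is found by solving a random zero-sum game and an auxiliary linear program. With $m$ constraints and $n$ observations, the limit is approached at speed $n^{-1/(2m)}$, and this exponent is optimal for every $m$. For optimal transport we obtain limit laws under estimated costs, and we show that evaluating the known limit of the Hausdorff distance is NP-hard.
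\end{abstract}

\noindent\textbf{\textit{Keywords}} Limit law, Linear programming, Degeneracy, Berry--Esseen bound, Optimal transport

\noindent\textbf{\textit{MSC subject classification}} Primary: 62E20, 90C05, 90C15. Secondary: 90C31, 14P10

\section{Introduction}

A triple $\theta=(A,b,c)\in\Theta:=\R^{m\times d}\times\R^m\times\R^d$ defines the linear program
\begin{equation}\tag{$\mathrm P_\theta$}
\min_{x\in\R^d}\ c^Tx\qquad\text{s.t.}\qquad Ax=b,\quad x\ge0,
\end{equation}
whose set of optimal solutions we denote by $\OPT(\theta)$. In statistical applications $\theta$ is replaced by an estimator $\theta_n$ with $r_n(\theta_n-\theta)\dto G$, and one asks how the empirical optimal solutions fluctuate.

\citet{KMZ} answered this question for degenerate programs in which only $b$ is estimated. Their main theorem (Theorem 3.1 of the preprint) assumes that $A$ has full rank, that the optimal solution is unique, and that the empirical program is asymptotically solvable. It also assumes that the weights which the solver gives to the optimal vertices converge jointly with the data. \citet{LBN23} expressed the limit through an auxiliary linear program. Under Slater's condition they also removed uniqueness, by proving a limit law for the support function of a bounded optimality set. \citet{LBN25} constructed regularized estimators of a unique solution that have Gaussian limits. In all three papers $A$ and $c$ are known.

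When $A$ and $c$ are estimated too, most of the literature concerns the optimal value. \citet{Shapiro} gives its limit law under a constraint qualification. Without one, the plug-in value may be inconsistent, and \citet{Voronin} and \citet{BM} develop other procedures. General theorems for solutions, such as those of \citet{KR}, rely on a single-valued first-order approximation, which a degenerate linear program need not have.

In this paper all of $\theta$ is estimated. We assume that the error lies in a linear subspace on which $G$ has a density. This is automatic for sample means with finite variance. Our main result, Theorem \ref{thm:main}, needs no hypothesis on the program. For a class of solvers that includes the simplex method, it expands the empirical solution $x(\theta_n)$ in powers of $r_n^{-1}$ and shows that
\begin{equation}\label{eq:intro}
r_n\bigl(x(\theta_n)-x^\star\bigr)\ \text{converges in distribution}\quad\Longleftrightarrow\quad x(\theta_n)\to x^\star\ \text{in probability}.
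\end{equation}
The limit is again described by a decomposition into cones. The cones are now semialgebraic instead of polyhedral, and the map on each cone is rational instead of linear. If the whole optimality set shrinks to a point, the limit law also holds for the analytic centre and the maximum entropy solution (Theorem \ref{thm:unique}). If the program has several solutions, the empirical optimality set is in general inconsistent. We find its random limit and its fluctuations around that limit (Theorems \ref{thm:game} and \ref{thm:sets}).

Estimating $A$ can slow down the convergence considerably. For sample means, the error of the limit approximation is $O(n^{-1/2})$ when $A$ is known. In general it is $O(n^{-1/(2m)})$, and this order is attained by a stable program with a unique solution and Gaussian data (Theorem \ref{thm:BE}).

Two of the ideas we use are old. Along a fixed line $\theta+tg$, the optimal bases stabilize as $t\downarrow0$ and the basic solutions are Laurent series in $t$; see \citet{Jeroslow} and \citet{AFH}. The lowest homogeneous part of a polynomial governs its limit law at a singular point; see \citet{DX}. We combine them, using that the expansion is locally uniform in $g$ outside an algebraic hypersurface. All our results are pointwise in $\theta$.

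Section \ref{sec:prelim} fixes notation and assumptions. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:ass} shows that the remaining assumptions cannot be omitted. Section \ref{sec:OT} treats optimal transport and a computational question of \citet{LBN23}.

\section{Preliminaries and Assumptions}\label{sec:prelim}

\textbf{Bases.} The dual program maximizes $b^Ty$ subject to $A^Ty\le c$. Since we make no rank assumption, a \emph{basis} is a pair $J=(R,I)$ of row and column sets of equal size, possibly empty, such that $A_{R,I}$ is invertible. It defines $x_J(\theta)$, equal to $A_{R,I}^{-1}b_R$ on $I$ and zero elsewhere, and $y_J(\theta)$, equal to $A_{R,I}^{-T}c_I$ on $R$ and zero elsewhere. The basis is \emph{optimal} if both vectors are feasible.

The vertices of $\OPT(\theta)$ are exactly the points $x_J(\theta)$ with $J$ optimal, and one can take $|R|=\operatorname{rank}A$. Indeed, delete redundant rows and start the simplex method with an anticycling rule at an optimal vertex. It stops at an optimal basis without leaving that vertex.

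The \emph{type} $\chi(\theta)$ is the vector of signs of all minors of the two matrices $(A\ \,b)$ and $(A^T\ c)$. These minors have degree at most $m+1$ in $\theta$. By Cramer's rule, the type determines the optimal bases. It also determines whether a nonempty $\OPT(\theta)$ is bounded. For unboundedness means that some $z\ge0$, $z\neq0$, satisfies $Az=0$ and $c^Tz=0$, and the entries of such a $z$ with minimal support are proportional to signed minors.

\medskip\noindent\textbf{Selection rules.} A \emph{rule} assigns a point $x(\theta')\in\OPT(\theta')$ to every solvable $\theta'$. We put $x(\theta')=\infty$ otherwise. A rule is \emph{rational} if the solvable programs split into finitely many semialgebraic sets, on each of which $x$ is a quotient of polynomials with nonvanishing denominator. Examples are the simplex method with any deterministic anticycling pivot rule built from arithmetic operations and comparisons, the average of the optimal vertices, and the optimal solution nearest to a given point.

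A map is \emph{tame} if it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \citep{DM}. Semialgebraic maps are tame. So are the analytic centre and the entropy maximizer of a bounded optimality set.

\medskip\noindent\textbf{Assumptions.} Let $r_n\to\infty$ be deterministic and let $V\subseteq\Theta$ be a linear subspace. Our stochastic assumption is
\begin{equation}\tag{\textbf B}\label{B}
G_n:=r_n(\theta_n-\theta)\in V\ \text{a.s.},\qquad G_n\dto G,\qquad G\ \text{has a Lebesgue density on }V.
\end{equation}
If $\theta_n$ is the mean of i.i.d.\ observations with expectation $\theta$ and finite variance, then \eqref{B} holds with $r_n=\sqrt n$ and $V$ the range of the covariance matrix. Known entries and linear relations among entries are therefore allowed. We write $g=(E,\beta,\gamma)$ for elements of $V$.

A few statements use the stability assumption
\begin{equation}\tag{\textbf A}\label{A}
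\text{the primal and dual optimality sets $X$ and $Y$ of $\theta$ are nonempty and bounded.}
\end{equation}
It is equivalent to Assumption 1 of \citet{LBN23} and implies that $A$ has full row rank. By \citet[Theorem 1]{Robinson}, under \eqref{A} every $\theta'$ close to $\theta$ is solvable, and all its primal and dual optimal pairs satisfy
\begin{equation}\label{eq:rob}
\operatorname{dist}\bigl((x',y'),X\times Y\bigr)\le C\|\theta'-\theta\|.
\end{equation}

\noindent\textbf{Cells.} For a polynomial $p$ on $\Theta$, write $p(\theta+g)=\sum_jp_j(g)$ for $g\in V$, with $p_j$ homogeneous of degree $j$. The least $j$ with $p_j\not\equiv0$ is the \emph{order} $\ell(p)$, and $\ini p:=p_{\ell(p)}$ is the \emph{initial form}. We set $\ini p:=0$ if all $p_j$ vanish.

Given a finite family $\mathcal P$ of polynomials, remove from $V$ the zero sets of their nonzero initial forms, and partition the rest according to the signs of these forms. The parts are the \emph{cells}. They are finitely many open cones that cover $V$ up to a null set. A cell $H$ is \emph{charged} if $\PR(G\in H)>0$. We say that a statement holds \emph{near $g$} if, for some $\epsilon>0$, it holds whenever $0<t<\epsilon$, $g'\in V$ and $\|g'-g\|<\epsilon$.

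\begin{lem}\label{lem:laurent}
Let $g$ lie in a cell and let $q\in\mathcal P$. Then $\sign q(\theta+tg')=\sign\ini q(g)$ near $g$. If $\ini q\neq0$ and $f=p/q$ for a polynomial $p$, then for every integer $L$
\[
f(\theta+tg')=\sum_{-\ell(q)\le j\le L}t^jf_j(g')+O(t^{L+1})\quad\text{uniformly near }g.
\]
Each $f_j$ is homogeneous of degree $j$ and is a polynomial divided by a power of $\ini q$.
\end{lem}

\begin{proof}
If $\ini q=0$, then $q$ vanishes on $\theta+V$. Otherwise $t^{-\ell(q)}q(\theta+tg')$ is a polynomial in $(t,g')$ whose value at $(0,g)$ is $\ini q(g)\ne0$. This gives the sign. It also shows that $t^{\ell(q)}f(\theta+tg')$ is analytic around $(0,g)$, and we expand this function in $t$. Homogeneity follows from the invariance of $tg'$ under $(t,g')\mapsto(t/\lambda,\lambda g')$.
\end{proof}

Unless stated otherwise, $\mathcal P$ is the family of minors that defines $\chi$. Near a point $g$ of a cell, the type of $\theta+tg'$ then has a value $\chi_0(g)$ that depends only on the cell. Let $\J(g)$ be the corresponding set of optimal bases. For $J\in\J(g)$, let $v_J$ and $w_J$ be the coefficients of $t^0$ and $t^1$ in the expansion of $x_J$.

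\section{Main Results}\label{sec:main}

\subsection{Distributional Limits}

\begin{thm}\label{thm:main}
Let $\theta\in\Theta$ be arbitrary, assume \eqref{B}, and let $x$ be a rational rule. There are disjoint open cones $H_0,\dots,H_K$ covering $V$ up to a null set, and rational maps $M_{k,j}\colon H_k\to\R^d$ for $1\le k\le K$ and $j\in\mathbb Z$, with the following properties. The map $M_{k,j}$ is homogeneous of degree $j$ and vanishes for all sufficiently negative $j$.
\begin{itemize}
\item[(i)] With probability tending to one, $(\mathrm P_{\theta_n})$ is solvable if and only if $G_n\notin H_0$. For every integer $L$, jointly with $G_n\dto G$,
\[
\sum_{k=1}^K\one_{G_n\in H_k}\,r_n^L\Bigl(x(\theta_n)-\sum_{j<L}r_n^{-j}M_{k,j}(G_n)\Bigr)\dto\sum_{k=1}^K\one_{G\in H_k}\,M_{k,L}(G).
\]
\item[(ii)] The equivalence \eqref{eq:intro} holds for every $x^\star\in\R^d$. When its two sides hold,
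\[
r_n\bigl(x(\theta_n)-x^\star\bigr)\dto\sum_{k=1}^K\one_{G\in H_k}\,M_{k,1}(G).
\]
\end{itemize}
\end{thm}

The proof uses only that $x$ is piecewise rational. The theorem therefore holds jointly for finitely many rules, for dual solutions, and for the optimal value. For example, the plug-in value is either inconsistent or has a limit law at rate $r_n$.

Next we consider the whole optimality set when it shrinks to a point. Let $d_H$ be the Hausdorff distance, taken to be infinite if one of the sets is empty or unbounded.

\begin{thm}\label{thm:unique}
Assume \eqref{B}, and suppose that $d_H(\OPT(\theta_n),\{x^\star\})\to0$ in probability. Then, in the Hausdorff metric,
\[
r_n\bigl(\OPT(\theta_n)-x^\star\bigr)\dto M(G),\qquad M(g):=\Conv\{w_J(g):J\in\J(g)\}.
\]
For every tame rule $x$, the limit $\mu(g):=\lim_{t\downarrow0}(x(\theta+tg)-x^\star)/t\in M(g)$ exists for $G$-almost every $g$, and $r_n(x(\theta_n)-x^\star)\dto\mu(G)$.
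\end{thm}

The consistency hypothesis is clearly necessary for the first conclusion. It holds under the assumptions of \citet{KMZ}, by their bound on the Hausdorff distance. By \eqref{eq:rob}, it also holds whenever \eqref{A} is satisfied and $X=\{x^\star\}$. No convergence of weights has to be assumed for a tame rule.

If the errors in $b$ and $c$ are nondegenerate, the limit can be computed without listing cones, whether or not $X$ is a singleton.

\begin{thm}\label{thm:game}
Assume \eqref{A} and \eqref{B} with $V\supseteq\{0\}\times\R^m\times\R^d$. For almost every $g=(E,\beta,\gamma)\in V$ the following hold.
\begin{itemize}
\item[(a)] The game $\min_{x\in X}\max_{y\in Y}\Gamma(x,y)$, with $\Gamma(x,y)=\gamma^Tx+y^T(\beta-Ex)$, has a unique saddle point $(x^0,y^0)$.
\item[(b)] With $s^0=c-A^Ty^0$, the program
\begin{equation}\label{eq:aux}
\min_z\ (\gamma-E^Ty^0)^Tz\quad\text{s.t.}\quad Az=\beta-Ex^0,\quad z_i\ge0\text{ if }x^0_i=0,\quad z_i=0\text{ if }s^0_i>0
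\end{equation}
is solvable. The set $I=\supp x^0\cup\supp z$ is the same for all its solutions $z$. Exactly one solution, denoted $x^1$, has $Ex^1$ in the span of the columns of $A$ indexed by $I$.
\end{itemize}
With probability tending to one, $(\mathrm P_{\theta_n})$ has a unique solution $x_n$, and
\[
\bigl(x_n,\ r_n(x_n-x^0(G_n))\bigr)\dto\bigl(x^0(G),\,x^1(G)\bigr).
\]
If $X=\{x^\star\}$, then $x^0=x^\star$ and $x^1$ is the only solution of \eqref{eq:aux}.
\end{thm}

The value of the game in (a) is the classical marginal value of a linear program \citep{Mills,Williams}. Given $\theta$ and $g$, both $x^0$ and $x^1$ can be found by linear programming in polynomial time.

\subsection{Proximity of the Empirical Optimality Sets}

Let $h_S(u)=\max_{x\in S}u^Tx$ denote the support function of $S$ on the unit sphere $\mathbb S^{d-1}$. Define
\[
S(g):=\Conv\{v_J(g):J\in\J(g)\},\qquad \dot h_g(u):=\max\{u^Tw_J(g):J\in\J(g),\ u^Tv_J(g)=h_{S(g)}(u)\}.
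\]
If $g$ lies in no cell or $\J(g)$ is empty, put $S(g)=\{0\}$.

\begin{thm}\label{thm:sets}
Assume \eqref{B}, and suppose that $d_H(\OPT(\theta_n),\{0\})=O_\PR(1)$.
\begin{itemize}
\item[(i)] We have $\OPT(\theta_n)\dto S(G)$ in the Hausdorff metric. Jointly with this, for $1\le\alpha<\infty$,
\begin{align*}
r_n\bigl(h_{\OPT(\theta_n)}-h_{S(G_n)}\bigr)&\dto\dot h_G\quad\text{in }L^\alpha(\mathbb S^{d-1}),\\
r_n\,d_H\bigl(\OPT(\theta_n),S(G_n)\bigr)&\dto\sup_u|\dot h_G(u)|.
\end{align*}
\item[(ii)] If $d_H(\OPT(\theta_n),\OPT(\theta))\to0$ in probability, then $S(G_n)$ can be replaced by $\OPT(\theta)$ in (i). Moreover, $\PR(\OPT(\theta_n)=\OPT(\theta))\to\PR(\dot h_G\equiv0)$.
\end{itemize}
\end{thm}

The boundedness hypothesis is necessary for (i), and it follows from \eqref{A}. By (ii), a consistent optimality set converges at rate exactly $r_n$, except on the event that it coincides with its target. When only $b$ is estimated, \citet[Theorem 5]{LBN23} obtain convergence of the support function in the uniform norm. Example \ref{ex:entropy} shows that this fails when $A$ is estimated.

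\subsection{Speed of Convergence}

The L\'evy distance between two distribution functions $F$ and $F'$ is the infimum of all $\delta>0$ such that $F'(a-\delta)-\delta\le F(a)\le F'(a+\delta)+\delta$ for every $a$.

\begin{thm}\label{thm:BE}
Let $\theta_n$ be the mean of $n$ i.i.d.\ observations with expectation $\theta$ and finite third moment, and let $r_n=\sqrt n$.
\begin{itemize}
\item[(i)] The total variation distance between the laws of $\chi(\theta_n)$ and $\chi_0(G)$ is $O(n^{-1/(2m)})$.
\item[(ii)] Under the hypothesis of Theorem \ref{thm:unique}, for each $u\in\mathbb S^{d-1}$, the L\'evy distance between the laws of
\[
Z_n:=\sqrt n\max_{x\in\OPT(\theta_n)}u^T(x-x^\star)\qquad\text{and}\qquad h_{M(G)}(u)
\]
is $O(n^{-1/(2m)})$. Here $Z_n:=0$ if $\OPT(\theta_n)$ is empty or unbounded.
\item[(iii)] For every $m\ge1$ there is a program with $m$ constraints that satisfies \eqref{A} and has a unique solution, together with Gaussian observations and a vector $u$, for which both distances are at least a positive multiple of $n^{-1/(2m)}$ for large $n$.
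\end{itemize}
If $A$ is known, the bounds in (i) and (ii) improve to $O(n^{-1/2})$.
\end{thm}

\section{Proofs for the Main Results}\label{sec:proofs}

\subsection{Preliminary Steps}

We pass from deterministic to distributional limits by the extended continuous mapping theorem, which we call the \emph{transfer principle}. Suppose that $F(t,g')\to F_0(g)$ as $(t,g')\to(0+,g)$ for $G$-almost every $g$, with values in a separable metric space. Then
\[
(G_n,F(r_n^{-1},G_n))\dto(G,F_0(G)).
\]
This is immediate from Skorokhod's representation. Under \eqref{B}, Lebesgue null subsets of $V$ may be ignored.

\begin{lem}\label{lem:vanish}
Let $f$ be as in Lemma \ref{lem:laurent} and let $H$ be a charged cell. If $f(\theta_n)\one_{G_n\in H}=O_\PR(1)$, then $f_j\equiv0$ for all $j<0$. If it is $o_\PR(1)$, then also $f_0\equiv0$.
\end{lem}

\begin{proof}
Let $j$ be the least index with $f_j\not\equiv0$, if there is one. By transfer,
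\[
r_n^jf(\theta_n)\one_{G_n\in H}\dto f_j(G)\one_{G\in H}.
\]
A nonzero rational function vanishes only on a null set, so the limit is nonzero with positive probability. This excludes $j<0$ in the first case and $j\le0$ in the second.
\end{proof}

\begin{lem}\label{lem:tame}
If $f\colon(0,1)\times V\to\R$ is tame, then for almost every $g$ the limit of $f(t,g')$ as $(t,g')\to(0+,g)$ exists in $[-\infty,\infty]$.
\end{lem}

\begin{proof}
We use two facts from \citet[Chapter 4, \S1]{Dries}. The boundary of a definable subset of $\R^k$ has dimension less than $k$. For a nonempty definable set $B$, one has $\dim(\overline B\setminus B)<\dim B$.

For $a\in\mathbb Q$, let $B_a$ be the boundary of $\{f>a\}$ relative to $(0,1)\times V$. Then $\dim B_a\le\dim V$. Hence $N_a=\{g:(0,g)\in\overline{B_a}\}$ has dimension less than $\dim V$ and is a null set. Let $g\notin\bigcup_aN_a$. For each $a$, some connected set $(0,\epsilon)\times\{\|g'-g\|<\epsilon\}$ misses $B_a$. So either $f>a$ near $g$ or $f\le a$ near $g$. Thus no rational number lies strictly between the lower and upper limits of $f$.
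\end{proof}

\subsection{Proofs of the Limit Laws}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal P$ consist of the polynomials that describe the pieces of the rule, together with its denominators. By Lemma \ref{lem:laurent}, near a point $g$ of a cell the program $\theta+tg'$ is either always unsolvable or always in one piece. Which case occurs, and which piece, depends only on the cell. Let $H_0$ be the union of the cells of the first kind, and let $H_1,\dots,H_K$ be the remaining cells.

The denominators of the piece belonging to $H_k$ do not vanish on that piece, so their initial forms are nonzero. Let $M_{k,j}$ be the coefficients given by Lemma \ref{lem:laurent}. For $g\in H_k$,
\[
t^{-L}\Bigl(x(\theta+tg')-\sum_{j<L}t^jM_{k,j}(g')\Bigr)\to M_{k,L}(g)\qquad\text{as }(t,g')\to(0+,g).
\]
Since the cones are open, transfer gives (i).

For (ii), suppose that $x(\theta_n)\to x^\star$ in probability. Then $\PR(G\in H_0)=0$. Lemma \ref{lem:vanish}, applied to the coordinates of $x-x^\star$, shows that on every charged cell $M_{k,j}\equiv0$ for $j<0$ and $M_{k,0}\equiv x^\star$. The case $L=1$ now gives the limit law. The converse implication in \eqref{eq:intro} follows from $r_n\to\infty$.
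\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:unique} and \ref{thm:sets}]
In both theorems the sets $\OPT(\theta_n)$ are nonempty and bounded in probability. The type of each charged cell therefore describes a nonempty bounded optimality set. By Lemma \ref{lem:vanish}, the expansions of its vertices contain no negative powers. For $g$ in a charged cell, it follows that uniformly near $g$
\begin{equation}\label{eq:vert}
\OPT(\theta+tg')=\Conv\{v_J(g')+tw_J(g')+O(t^2):J\in\J(g)\}.
\end{equation}

In Theorem \ref{thm:unique}, Lemma \ref{lem:vanish} also gives $v_J\equiv x^\star$ for $J\in\J(g)$. Thus $(\OPT(\theta+tg')-x^\star)/t\to M(g)$. For a tame rule, apply Lemma \ref{lem:tame} to the coordinates of $(x(\theta+tg)-x^\star)/t$, set to zero for unsolvable programs. The limit exists almost everywhere. On charged cells it lies in $M(g)$ and so is finite. Transfer proves Theorem \ref{thm:unique}.

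\smallskip\emph{Support functions.} The convergence $\OPT(\theta_n)\dto S(G)$ follows from \eqref{eq:vert}. Discard the null set of those $g$ at which two different rational maps $v_J$ and $v_{J'}$ agree. Let $u$ be orthogonal to none of the nonzero vectors $v_J(g)-v_{J'}(g)$, as is the case for almost every $u$. The bases maximizing $u^Tv_J(g)$ then share a single map $v_J$. Near $g$, both $h_{\OPT(\theta+tg')}(u)$ and $h_{S(g')}(u)$ are attained among these bases. Hence
\[
t^{-1}\bigl(h_{\OPT(\theta+tg')}(u)-h_{S(g')}(u)\bigr)\to\dot h_g(u).
\]
By \eqref{eq:vert}, the left side is bounded uniformly in $u$. Dominated convergence gives convergence in $L^\alpha$, and transfer applies.

\smallskip\emph{Hausdorff distance.} The function $d_H(\OPT(\theta+tg),S(g))/t$, set to zero where it is infinite, is semialgebraic. By Lemma \ref{lem:tame}, it suffices to find its limit as $t\downarrow0$ with $g$ fixed in a charged cell. Put $h_t(u)=\max_{J\in\J(g)}u^T(v_J+tw_J)$. Up to $O(t^2)$, the Hausdorff distance equals $\sup_u|h_t(u)-h_0(u)|$. If $J$ attains $h_t(u)$, then
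\begin{equation}\label{eq:sandwich}
\dot h_g(u)\le t^{-1}\bigl(h_t(u)-h_0(u)\bigr)\le u^Tw_J.
\end{equation}
For each $u$ the middle term tends to $\dot h_g(u)$. So the lower limit of its supremum norm is at least $\sup_u|\dot h_g(u)|$.

Conversely, the first inequality in \eqref{eq:sandwich} bounds the negative part of the middle term by $\sup_u|\dot h_g(u)|$. For the positive part, take any sequence $t\to0$ and unit vectors $u_t$. Pass to a subsequence along which $u_t\to u$ and one basis $J$ attains $h_t(u_t)$. Then $J$ attains $h_0(u)$, so $u_t^Tw_J\to u^Tw_J\le\dot h_g(u)$. This completes the proof of (i).

\smallskip\emph{The consistent case.} Write $X=\OPT(\theta)$. By (i), $S(G)=X$ almost surely. The set $\{g:S(g)=X\}$ is semialgebraic, so its boundary is null and $G$ lies in its interior almost surely. Therefore $\PR(S(G_n)=X)\to1$.

Now fix $g=(E,\beta,\gamma)$ in a charged cell with $S(g)=X$. We claim that $\dot h_g\equiv0$ if and only if $\OPT(\theta+tg)=X$ for all small $t$. The ``if'' part is clear from the limit just computed. If $\dot h_g\equiv0$, then every $x\in X$ is within $o(t)$ of some $x_t\in\OPT(\theta+tg)$, and
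\[
\beta-Ex_t=A(x_t-x)/t\to0.
\]
So $\beta=Ex$, and every point of $X$ is feasible for $\theta+tg$. For $J=(R,I)\in\J(g)$, the point $v_J(g)\in X$ is thus feasible for $\theta+tg$ and supported in $I$. It must equal $x_J(\theta+tg)$. Hence $\OPT(\theta+tg)=S(g)=X$, which proves the claim. Finally, apply Lemma \ref{lem:tame} and transfer to the indicator of $\{(t,g):\OPT(\theta+tg)=X\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
For fixed $E$, the value of the game is concave in $\gamma$, and every optimal $x$ is a supergradient. It is convex in $\beta$, and every optimal $y$ is a subgradient. Finite convex functions are differentiable almost everywhere, so Fubini's theorem gives (a) for almost every $g$. The set where (a) holds is semialgebraic, so its interior $U$ also has full measure.

Let $g\in U$ lie in a cell. By \eqref{A} and \eqref{eq:rob}, $\J(g)$ contains a basis $J=(\{1,\dots,m\},I)$. Its primal and dual solutions at $\theta+tg$ are bounded as $t\downarrow0$, so they expand as
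\[
x(t)=x^0+tx^1+t^2x^2+\cdots,\qquad y(t)=y^0+ty^1+\cdots,\qquad (x^0,y^0)\in X\times Y.
\]
We show that these coefficients, and this set $I$, are the ones in the statement.

\smallskip\emph{Step 1: the game.} The Lagrangian $\mathcal L_\theta(x,y)=c^Tx+y^T(b-Ax)$ satisfies $\mathcal L_{\theta+tg}=\mathcal L_\theta+t\Gamma$. For $(x,y)\in X\times Y$, the saddle point inequalities of the two programs give
\[
\mathcal L_{\theta+tg}(x(t),y)\le\mathcal L_{\theta+tg}(x,y(t)),\qquad \mathcal L_\theta(x(t),y)\ge\mathcal L_\theta(x,y(t)).
\]
Subtracting and letting $t\downarrow0$ yields $\Gamma(x^0,y)\le\Gamma(x,y^0)$. So $(x^0,y^0)$ is the saddle point.

\smallskip\emph{Step 2: strict complementarity.} The cell is open, so $J$ remains optimal for small $t$ if $\beta$ or $\gamma$ is varied slightly. Let $A_I$ and $E_I$ consist of the columns indexed by $I$, and put $W(t)=(A_I+tE_I)^{-1}$. Since $W(t)(b+t\beta')$ is bounded as $t\downarrow0$ for an open set of $\beta'$, so is $tW(t)$. Hence $W(t)=t^{-1}W_{-1}+W_0+tW_1+\cdots$, and
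\begin{gather}
W_{-1}A_I=0,\qquad W_{-1}E_I+W_0A_I=\mathrm{Id},\label{eq:W}\\
x^0_I=W_{-1}\beta+W_0b,\qquad x^1_I=W_0\beta+W_1b.\notag
\end{gather}
Let $i\in I$ with $x_i^0=0$. As a function of $\beta$, the coordinate $x_i^0$ is affine and locally nonnegative, so it vanishes identically. Thus row $i$ of $W_{-1}$ is zero, and by \eqref{eq:W} row $i$ of $W_0$ is not. It follows that $x_i^1$ is a nonconstant, locally nonnegative affine function of $\beta$. Therefore $x_i^1>0$, and $I=\supp x^0\cup\supp x^1$.

The dual slack $s(t)=c+t\gamma-(A+tE)^Ty(t)=s^0+ts^1+\cdots$ vanishes on $I$, and $s^1=\gamma-E^Ty^0-A^Ty^1$. For $j\notin I$, changing $\gamma_j$ leaves $s_j^0$ fixed and shifts $s^1_j$ by the same amount. So $s_j^0=0$ implies $s_j^1>0$. All reduced costs outside $I$ are thus positive for small $t$. Their signs are determined by the type, so the optimal solution is unique near $g$.

\smallskip\emph{Step 3: the auxiliary program.} Expanding the constraints gives
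\[
Ax^1=\beta-Ex^0,\qquad Ex^1=-Ax^2.
\]
Hence $x^1$ is feasible for \eqref{eq:aux}, and $Ex^1$ lies in the range of $A_I$. For a feasible $z$, the objective equals $(y^1)^T(\beta-Ex^0)+(s^1)^Tz$. By Step 2, the last term is nonnegative and vanishes exactly when $\supp z\subseteq I$.

So $x^1$ is optimal, and any optimal $z$ differs from it by a vector $k$ supported in $I$ with $A_Ik_I=0$. By \eqref{eq:W}, $k_I=W_{-1}E_Ik_I$. Step 2 then gives $\supp k\subseteq\supp x^0$, whence $\supp x^0\cup\supp z=I$. If $Ez$ also lies in the range of $A_I$, then so does $E_Ik_I$, and $W_{-1}A_I=0$ forces $k=0$. If $X=\{x^\star\}$, the columns indexed by $\supp x^\star$ are independent, and again $k=0$.

We have shown that $x^0=v_J$ and $x^1=w_J$ on the intersection of $U$ with the cell, which is open. The limit law follows from \eqref{eq:vert} and transfer.
\end{proof}

\subsection{Proof of the Speed of Convergence}

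Identify $V$ with $\R^k$ so that $G$ is standard normal, and put $t=n^{-1/2}$. Constants $C$ do not depend on $n$ or on the threshold $a$ below.

\begin{lem}\label{lem:BE}
\begin{itemize}
\item[(a)] We have $|\PR(G_n\in B)-\PR(G\in B)|\le Ct$, uniformly over all sets $B$ defined by sign conditions on a bounded number of polynomials of bounded degree.
\item[(b)] Let $\nu\ge1$ and $N\ge0$. For all $\epsilon>0$ and all polynomials $p$ of degree at most $\nu$ whose coefficient vector has norm at least one,
\[
\PR\bigl(|p(G)|\le\epsilon(1+\|G\|)^N\bigr)\le C_{k,\nu,N}\,\epsilon^{1/\nu}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) By \citet[Theorem 13.2]{BR}, for every Borel set $B$,
\[
|\PR(G_n\in B)-\PR(G\in B)|\le Ct+C\sup_y\PR\bigl(\operatorname{dist}(G+y,\partial B)\le Ct\bigr).
\]
In our case $\partial B$ lies in the zero set of a nonzero polynomial of bounded degree. By \citet{Wongkew}, the $\eta$-neighbourhood of such a set meets each unit ball in volume at most $C\eta$. Cover $\R^k$ by unit balls centred at the points of a lattice and sum against the Gaussian density.

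(b) The inequality of \citet{BG} states that
\[
\sup_B|p|\le(4k\operatorname{vol}B/\operatorname{vol}B')^\nu\sup_{B'}|p|
\]
for a convex body $B$ and a subset $B'$ of positive volume. On the centred ball of radius $j\ge1$, the supremum of $|p|$ is bounded below by a positive constant. So the event in question meets this ball in volume at most $Cj^k(\epsilon(1+j)^N)^{1/\nu}$. Sum over the shells $j-1\le\|g\|<j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
(i) Let $p$ be a minor that does not vanish on $\theta+V$, and let $\ell$ be its order. If $\ell=m+1$, then $p(\theta+tg)=t^\ell\ini p(g)$ exactly. If $\ell\le m$, the signs of $p(\theta+tg)$ and $\ini p(g)$ can differ only when $|\ini p(g)|\le Ct(1+\|g\|)^{m+1}$. Lemma \ref{lem:BE}(b) gives
\begin{equation}\label{eq:type}
\PR\bigl(\chi(\theta+tG)\ne\chi_0(G)\bigr)\le Ct^{1/m}.
\end{equation}
By Lemma \ref{lem:BE}(a), the laws of $\chi(\theta+tG)$ and $\chi(\theta+tG_n)$ differ by at most $Ct$.

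\smallskip
(ii) Every cell is charged, since $G$ is Gaussian. Fix a basis $J=(R,I)$ that is optimal on some cell. Write $u^T(x_J-x^\star)=p/q$ with $q=\det A_{R,I}$. Both polynomials have degree at most $m$. Put $\ell=\ell(q)$. As in the proof of Theorem \ref{thm:unique}, the expansion of $p/q$ has only positive powers of $t$, so $p_j\equiv0$ for $j\le\ell$. Define
\[
P_t(g)=t^{-\ell-1}p(\theta+tg),\qquad Q_t(g)=t^{-\ell}q(\theta+tg),\qquad f_t=P_t/Q_t.
\]
The limit of $f_t$ is $f_0=p_{\ell+1}/q_\ell=u^Tw_J$, and
\[
|P_t-p_{\ell+1}|+|Q_t-q_\ell|\le Ct(1+\|g\|)^m.
\]
Let $\delta=t^{1/m}$. We claim that for every $a\in\R$, outside an event of probability at most $C\delta$,
\begin{equation}\label{eq:levy}
f_0(G)\le a-\delta\ \Longrightarrow\ f_t(G)\le a\ \Longrightarrow\ f_0(G)\le a+\delta.
\end{equation}

Suppose first that $p_{\ell+1}\not\equiv0$. The forms $p_{\ell+1}$ and $q_\ell$ have different degrees, both at most $m$. The coefficient norm of $p_{\ell+1}-aq_\ell$ is therefore at least a constant multiple of $1+|a|$. By Lemma \ref{lem:BE}(b), outside an event of probability $C\delta$, the pairs $(P_t-aQ_t,\,Q_t)$ and $(p_{\ell+1}-aq_\ell,\,q_\ell)$ have the same signs at $G$. This gives \eqref{eq:levy}.

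Suppose next that $p_{\ell+1}\equiv0$, so that $f_0\equiv0$. If $p$ vanishes on $\theta+V$, then $f_t\equiv0$. Otherwise $\ell+2\le m$, and $|f_t(G)|\ge\delta$ implies $|q_\ell(G)|\le C(t/\delta)(1+\|G\|)^m$. By Lemma \ref{lem:BE}(b) with $\nu=m-1$, this has probability at most $C(t/\delta)^{1/(m-1)}=C\delta$. The claim follows.

Write $Z_n=Z(t,G_n)$. Outside the event in \eqref{eq:type}, $Z(t,G)$ is the maximum of $f_t(G)$ over $J\in\J(G)$, while $h_{M(G)}(u)$ is the maximum of $f_0(G)$. A union bound in \eqref{eq:levy} shows that their L\'evy distance is at most $C\delta$. The set $\{g:Z(t,g)\le a\}$ is defined by the signs, at $\theta+tg$, of the minors and of the polynomials $p-taq$. By Lemma \ref{lem:BE}(a), we may replace $Z(t,G)$ by $Z(t,G_n)$ at cost $Ct$.

If $A$ is known, all the minors are affine on $V$. The bound in \eqref{eq:type} then becomes $Ct$, and $f_t=f_0$. This proves the last sentence of the theorem.

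\smallskip
(iii) For $\xi=(\xi_0,\xi_1,\xi_2)$, consider the following program in the nonnegative variables $x_0,\dots,x_m$, $\omega$ and $\sigma_1^\pm,\dots,\sigma_{m-1}^\pm$:
\begin{align*}
\min\quad&\xi_2(x_0+\dots+x_m)+\xi_1x_m+\omega+\textstyle\sum_{i<m}(\sigma_i^++\sigma_i^-)\\
\text{s.t.}\quad&x_0+\dots+x_m+\xi_2x_1-\omega=\xi_0,\\
&\xi_1x_i-\xi_2x_{i+1}=\sigma_i^+-\sigma_i^-\qquad(1\le i<m).
\end{align*}
Its data are affine in $\xi$. At the true value $\xi=0$, the unique solution is zero and $Y=[-1,0]\times[-1,1]^{m-1}$, so \eqref{A} holds. Estimate $\xi$ by the mean of $n$ standard normal vectors. This mean has the law of $t\zeta$, where $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ is standard normal. Let $u$ be the unit vector of the coordinate $x_0$.

Minimize over the $\sigma_i^\pm$ and use the first constraint. The objective becomes
\[
\xi_0\xi_2+(1+\xi_2)\omega+t\psi_t(x),\qquad \psi_t(x)=\zeta_1x_m-t\zeta_2^2x_1+\sum_{i=1}^{m-1}|\zeta_1x_i-\zeta_2x_{i+1}|.
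\]
Suppose that $\|\xi\|$ is below a small constant depending on $m$. This fails with exponentially small probability. If $x\ne0$ and $\omega>0$, then shrinking $x$ slightly and lowering $\omega$ accordingly decreases the objective. So at an optimum, $x=0$ if $\xi_0\le0$, and $\omega=0$ if $\xi_0>0$.

Let $\Omega_t$ be the event that $\psi_t\ge0$ on the nonnegative orthant, and let $\xi_0>0$. On $\Omega_t$, the point with $x_0=\xi_0$ and all other variables zero is optimal. Outside $\Omega_t$, every optimal point has $x_0=0$, because $\psi_t$ is positively homogeneous and does not involve $x_0$. Thus $Z_n=\max(\zeta_0,0)\one_{\Omega_t}$. The events $\Omega_t$ increase as $t\downarrow0$ to an event $\Omega_*$, and the limit variable is $Z_\infty=\max(\zeta_0,0)\one_{\Omega_*}$.

If $\zeta_1,\zeta_2>0$, then $\psi_0(x)>0$ for all nonzero $(x_1,\dots,x_m)\ge0$, so $\Omega_*$ occurs by compactness. On the other hand, at $x_i=(\zeta_1/\zeta_2)^{i-1}$,
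\[
\psi_t(x)=\zeta_2^{1-m}\bigl(\zeta_1^m-t\zeta_2^{m+1}\bigr).
\]
Consequently, for some $\kappa>0$,
\[
\PR(\Omega_*\setminus\Omega_t)\ge\PR(0<\zeta_1<t^{1/m},\ \zeta_2>1)\ge\kappa t^{1/m}.
\]
The variable $\zeta_0$ is independent of these events. Whether some optimal vertex has $x_0>0$ is determined by the type, which gives the lower bound in total variation. Moreover, for all $\delta>0$ and large $n$,
\[
\PR(Z_n\le1)-\PR(Z_\infty\le1+\delta)\ge\tfrac12\kappa\,\PR(\zeta_0>1)\,t^{1/m}-\delta.
\]
This gives the lower bound for the L\'evy distance.
\end{proof}

\section{On the Assumptions}\label{sec:ass}

\textbf{The stochastic assumption.} When only $b$ is estimated, the theorems of \citet{LBN23} allow any law for $G$. We now determine when this remains true for a stable program with a unique solution $x^\star$ if all data are estimated. Their limit set is
\[
Q(\beta):=\argmin_{z\in F(\beta)}c^Tz,\qquad F(\beta):=\{z:Az=\beta,\ z_i\ge0\text{ for }i\notin\supp x^\star\}.
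\]
The following lemma is a form of the exact regularization property of \citet{MM}.

\begin{lem}\label{lem:lex}
Let $\OPT(\theta)=\{x^\star\}$ and $F(\beta)\ne\emptyset$. Then $Q(\beta)$ is a nonempty polytope. For every $\gamma$ and all sufficiently small $t,\tau>0$,
\[
\OPT(A,b+t\beta,c+\tau\gamma)=x^\star+t\argmin_{z\in Q(\beta)}\gamma^Tz.
\]
\end{lem}

\begin{proof}
Every nonzero recession direction $z$ of $F(\beta)$ is a feasible direction at $x^\star$, so $c^Tz>0$. The same holds with $c+\tau\gamma$ in place of $c$ when $\tau$ is small. For both costs, the minimizers over $F(\beta)$ therefore form the convex hull of the best vertices. There are finitely many vertices, so for small $\tau$ the best ones for $c+\tau\gamma$ are those that minimize first $c$ and then $\gamma$. Finally, the perturbed feasible set is contained in $x^\star+tF(\beta)$, and it contains $x^\star+tQ(\beta)$ for small $t$.
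\end{proof}

\begin{prop}
Assume \eqref{A} with $X=\{x^\star\}$. The following are equivalent.
\begin{itemize}
\item[(a)] The set $Q(\beta)$ is a singleton for every $\beta\in\R^m$.
\item[(b)] The sets $r_n(\OPT(\theta_n)-x^\star)$ converge in distribution whenever $r_n(\theta_n-\theta)$ does.
\end{itemize}
In this case the limit is $Q(\beta-Ex^\star)$, evaluated at $(E,\beta,\gamma)=G$.
\end{prop}

\begin{proof}
By \eqref{eq:rob}, small perturbations of $b$ remain feasible, so every $F(\beta)$ is nonempty.

Assume (a). Let $(t,g')\to(0+,g)$ with $g'\in\Theta$, and let $(x',y')$ be optimal for $\theta+tg'$. By \eqref{eq:rob}, the pair $((x'-x^\star)/t,\,y')$ is bounded. Any cluster point $(z,y)$ has $z\in F(\beta-Ex^\star)$ and $y\in Y$. The slack $s=c-A^Ty\ge0$ vanishes on $\supp x^\star$. If $s_i>0$, then eventually $x_i'=0=x_i^\star$ along the subsequence, so $z_i=0$. By complementary slackness, $z\in Q(\beta-Ex^\star)$. Thus the rescaled optimality sets converge to this singleton at every $g$, and transfer gives (b).

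If (a) fails, choose $\beta$ such that $Q(\beta)$ has two distinct vertices. Let $\gamma_n$ alternate between two cost vectors that expose them, and put $\theta_n=(A,\,b+\beta/r_n,\,c+\gamma_n/r_n^2)$. Then $r_n(\theta_n-\theta)$ converges. By Lemma \ref{lem:lex}, the rescaled solutions eventually alternate between the two vertices.
\end{proof}

A Gaussian limit $G$ does not help. Minimize $x_3$ subject to $x_1+x_2-x_3=0$ and $x\ge0$. Take $b_n=\zeta/\sqrt n$ with $\zeta$ standard normal, and $c_n=((-1)^n/n,0,1)$. The rescaled solution alternates between $(\zeta_+,0,\zeta_-)$ and $(0,\zeta_+,\zeta_-)$. Depending on the choice of $V$, only the condition $G_n\in V$ or only the density condition in \eqref{B} fails. So neither condition can be dropped.

Linearity of the model is less important. Suppose that $\theta_n=\Phi(\xi_n)$, where $\Phi$ is real analytic near $\xi$ and $\xi_n$ satisfies \eqref{B}. This covers, for example, ratios of sample means. Lemma \ref{lem:laurent} then holds with the Taylor series of $p\circ\Phi$, and $\Phi$ is tame on a small box around $\xi$. Theorems \ref{thm:main}, \ref{thm:unique} and \ref{thm:sets}(i) follow with the same proofs.

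\medskip\noindent\textbf{The selection rule and the topology.} The next example shows that Theorem \ref{thm:main}(ii) does not extend to all tame rules. It also shows that $L^\alpha$ cannot be replaced by the uniform norm in Theorem \ref{thm:sets}.

\begin{exm}\label{ex:entropy}
Minimize $x_4$ subject to $x_1+x_2=1$, $x_3-x_4=\xi x_1$ and $x\ge0$. The true value is $\xi=0$, where \eqref{A} holds. Let $\xi_n=G/r_n$, where $G>0$ has a density. The empirical optimality set is the segment from $(1,0,\xi_n,0)$ to $(0,1,0,0)$, so it is consistent. The limit $\dot h_G(u)$ equals $Gu_3\one_{u_1>u_2}$ for $u_1\neq u_2$. It is discontinuous, which rules out uniform convergence.

The entropy maximizer solves $\log((1-x_1)/x_1)=\xi_n(1+\log(\xi_nx_1))$. Hence $x_1-\frac12\sim\frac14\xi_n\log(1/\xi_n)$. This rule is consistent, but its rate is $r_n/\log r_n$.
\end{exm}

\section{Optimal Transport}\label{sec:OT}

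For probability vectors $r,s$ on $N$ points and a cost matrix $c$, the optimal transport problem minimizes $\sum_{i,j}c_{ij}\pi_{ij}$ over the couplings $\pi$ of $r$ and $s$. Here $A$ is known and $b=(r,s)$. We keep all $2N$ constraints, since we need no rank condition. Assumption \eqref{B} holds if the marginals are empirical measures and the cost is a sample mean with finite variance, computed from one sample or from independent samples whose sizes have positive limiting ratios. Limit laws for the optimal value under estimated costs are due to \citet{HMWM}. The next result concerns the couplings.

\begin{cor}\label{cor:OT}
Suppose that the estimated marginals are probability vectors and that \eqref{B} holds. Then the conclusions of Theorem \ref{thm:sets}(i) hold. If the optimal coupling $\pi^\star$ is unique, then
\[
r_n\bigl(\OPT(\theta_n)-\pi^\star\bigr)\dto\argmin_{z\in Q(\beta)}\gamma^Tz,\qquad\text{where }(0,\beta,\gamma)=G.
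\]
In this case every tame rule has a limit law at rate $r_n$. This includes the optimal coupling of maximal entropy.
\end{cor}

\begin{proof}
The sets $\OPT(\theta_n)$ are nonempty and lie in the unit simplex, so Theorem \ref{thm:sets} applies. Let $\pi^\star$ be unique. For $g=(0,\beta,\gamma)$ in a charged cell, the program $\theta+tg$ is feasible for small $t$, so $F(\beta)\ne\emptyset$. Lemma \ref{lem:lex} with $\tau=t$ gives $S(g)=\{\pi^\star\}$. Hence Theorem \ref{thm:unique} applies, and the same lemma identifies $M(g)$.
\end{proof}

\citet{LBN23} ask, after their Corollary 6, for a computationally tractable expression for the limit of the rescaled Hausdorff distance. We show that this limit is hard to evaluate already in a simple transport problem that satisfies their assumptions once a redundant constraint is deleted.

Let $r=s$ be uniform, let $c_{ij}=\one_{i\ne j}$, and estimate only $r$ by an empirical measure. The diagonal coupling $\pi^\star$ is the unique optimum. With $G$ the Gaussian limit of the first marginal, Corollary \ref{cor:OT} gives
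\[
\sqrt n\,d_H(\OPT(\theta_n),\{\pi^\star\})\dto\varphi(G),\qquad \varphi(g):=\max\{\|z\|_2:z\in Q((g,0))\},
\]
where $g\in\R^N$ has coordinate sum zero. The reduction below follows the one used for minimum entropy couplings by \citet{KSS}.

\begin{prop}
Given $N$ and an integer vector $g$ with sum zero, computing $\varphi(g)^2$ is strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, the function $\varphi$ has no fully polynomial approximation scheme.
\end{prop}

\begin{proof}
For $z\in F((g,0))$, let $o_i$ and $e_i$ be the off-diagonal sums of row $i$ and column $i$. Then $o_i-e_i=g_i$ and $z_{ii}=-e_i$, and the cost is $\sum_io_i$. So $z$ is optimal exactly when its off-diagonal part is a coupling of $g_+$ and $g_-$. Therefore
\[
\varphi(g)^2=\|g_-\|_2^2+\max\bigl\{\|\pi\|_2^2:\pi\text{ is a coupling of }g_+\text{ and }g_-\bigr\}.
\]
The maximum is attained at a vertex, and the vertices are integral. For an integral coupling, $\|\pi\|_2^2=\|g_+\|_2^2$ if no row has two nonzero entries. Otherwise $\|\pi\|_2^2\le\|g_+\|_2^2-2$.

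The problem 3-\textsc{Partition} is strongly NP-complete \citep{GJ}. It asks whether integers $a_1,\dots,a_{3k}\in(T/4,T/2)$ with sum $kT$ can be split into $k$ groups, each of sum $T$. Take $g=(a_1,\dots,a_{3k},-T,\dots,-T)\in\mathbb Z^{4k}$. Then $\varphi(g)^2=\|g\|_2^2$ if such a splitting exists, and $\varphi(g)^2\le\|g\|_2^2-2$ if it does not. The numbers may be taken polynomially bounded in $k$, so both assertions follow.
\end{proof}

This is a worst-case statement about evaluating the limit function. It does not exclude approximate sampling from the law of $\varphi(G)$ for a particular $G$.

\end{document}
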